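\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title[Realizing a core, one letter at a time]{Upho lattices: realizing a core, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An upho lattice is a lattice isomorphic to each of its principal order filters, and its core is the interval below the join of its atoms. Hopkins and Lewis proved that only finitely many upho lattices share a given core when that core has trivial automorphism group, and that at least $p(n)$ upho lattices share the rank-two core with $n$ atoms, where $p$ is the partition function. We give short, self-contained proofs of both theorems by studying what happens when the first letter of a word is deleted. The proof of the first theorem needs no monoid structure on the lattice and gives an explicit bound. We close by showing that its hypothesis cannot be dropped: the subspace lattice of $\mathbb{F}_2^3$ is the core of infinitely many upho lattices.
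\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

An \dfn{upper homogeneous}, or \dfn{upho}, poset is a poset $\cP$ such that $V_x \coloneqq \{y \in \cP \colon y \geq x\}$ is isomorphic to $\cP$ for all $x \in \cP$. The notion is due to Stanley~\cite{stanley}, and its theory has been developed in~\cite{gao, note, upho1, fu, HL, matsuoka}. Hopkins~\cite{note, upho1} attached to every (finite-type $\mathbb{N}$-graded) upho lattice its \dfn{core}, the finite lattice of elements below the join of the atoms, and showed that the rank sizes of the upho lattice can be computed from it.

Hopkins and Lewis~\cite{HL} then asked how much more the core remembers. Write $\kappa(L)$ for the number of isomorphism classes of upho lattices with core $L$. Their paper has two main theorems, one bounding $\kappa$ from above and one from below. Our purpose is to give simpler proofs of both.

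The first theorem~\cite[Theorem~3.11]{HL} is that $\kappa(L)$ is finite whenever the automorphism group of $L$ is trivial. The original proof, which is the only one we know of, shows by induction that the upho lattice has trivial automorphism group too. It then passes to a compatible system of isomorphisms, from there to an edge coloring, and from there to a monoid, using a correspondence of Fu, Peng, and Zhang~\cite{fu}. A second induction, comparing two presentations of this monoid, finishes the argument. We keep from~\cite{HL} the idea that the joins of pairs of atoms are what matters, but we need none of these steps. In Section~\ref{sec:finite} we name the elements of the lattice by words and write down a recursion for the order relation itself. The recursion has finitely many parameters, and the theorem follows. It is an order-theoretic relative of Dehornoy's subword reversing~\cite{dehornoy}.

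The second theorem~\cite[Theorem~4.10]{HL} is that $\kappa(M_n) \geq p(n)$ for $n \geq 2$. Here $M_n$ is the rank-two lattice with $n$ atoms and $p(n)$ counts the partitions of $n$. In Section~\ref{sec:two} we use the same examples as Hopkins and Lewis, and simplify their verification. In~\cite{HL} this takes a cancellation criterion, an explicit word identity producing upper bounds, an infinite version of a lemma of Bj\"orner, Edelman, and Ziegler~\cite{bez}, and a count of lower covers in rank three. We replace these by two short inductions and a one-line calculation.

It was left open in~\cite{HL} whether $\kappa(L)$ is finite for every $L$, and whether every upho lattice comes from a monoid. Matsuoka~\cite{matsuoka} has since found an upho poset that does not come from a monoid, and conjectured that no lattice is such an example. In Section~\ref{sec:infinite}, on which the two proofs do not depend, we observe that a construction of Stanley answers both questions in the negative.

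\section{Background on upho lattices and words} \label{sec:background}

\subsection{Upho lattices}

Our conventions are those of~\cite{HL}. A poset with a minimum $\hat{0}$ is \dfn{$\mathbb{N}$-graded}, with \dfn{rank function} $\rho$, if each of its maximal chains has the form $\hat{0} = x_0 \lessdot x_1 \lessdot \cdots$ with $\rho(x_i) = i$. It is \dfn{finite-type} if it has finitely many elements of each rank. {\bf Throughout, upho posets are finite-type and $\mathbb{N}$-graded.} In particular, whenever $x \leq y$, one can climb from $x$ to $y$ by finitely many cover relations. The elements covering $\hat{0}$ are the \dfn{atoms}.

Since $V_x$ is upward closed, an isomorphism $\cP \to V_x$, viewed as a map into $\cP$, preserves cover relations and whatever joins exist. For an element $x$ of an upho lattice $\cL$, we write $x^+$ for the join of the elements covering $x$. Thus the core of $\cL$ is the interval $[\hat{0}, \hat{0}^+]$, and every automorphism of $\cL$ restricts to an automorphism of the core.

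\subsection{Words}

We write $S^*$ for the set of words in a finite alphabet $S$, and $\ell(w)$ for the length of a word $w$. Suppose a monoid is presented with generating set $S$ and with relations that preserve length. Then its elements have well-defined lengths, and it is partially ordered by \dfn{left divisibility}: $x \leq y$ if $y = xz$ for some $z$. The minimum is the identity, and the elements covering $x$ are the products $xs$ with $s \in S$. So this poset is finite-type and $\mathbb{N}$-graded by length.

\section{A recursion for the order, and finiteness} \label{sec:finite}

In this section we prove the first theorem. Let $L$ be a finite graded lattice with set of atoms $S$. As in~\cite[Remark~3.12]{HL}, we assume only that every automorphism of $L$ fixes $S$ pointwise. Let $\cL$ be an upho lattice whose core has been identified with $L$.

We first name the elements of $\cL$. For $x \in \cL$ and $s \in S$, set
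\[ x \cdot s \coloneqq \varphi(s), \quad \text{where $\varphi\colon \cL \to V_x$ is any isomorphism.} \]
This is well defined, because two choices of $\varphi$ differ by an automorphism of $\cL$, which restricts to $L$ and so fixes $s$. The elements $x \cdot s$ are exactly the elements covering $x$. Hence, defining $x \cdot w$ for $w \in S^*$ by applying the letters from left to right, we have $V_x = \{x \cdot w \colon w \in S^*\}$. We abbreviate $[w] \coloneqq \hat{0} \cdot w$. This element has rank $\ell(w)$, and $[s] = s$ for $s \in S$.

If $\varphi\colon \cL \to V_x$ and $\psi\colon \cL \to V_y$ are isomorphisms, then so is $\varphi \circ \psi\colon \cL \to V_{\varphi(y)}$. Evaluating it at $s$ gives $\varphi(y \cdot s) = \varphi(y) \cdot s$, and therefore $\varphi([w]) = x \cdot w$ for all $w$. Taking $x$ to be an atom, we get
\begin{equation} \label{eq:cancel}
[su] \leq [sv] \iff [u] \leq [v] \qquad \text{for } s \in S \text{ and } u, v \in S^*.
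\end{equation}

To compare words with different first letters, choose for all $s, t \in S$ a word $w_{st}$ with $[s w_{st}] = s \vee t$. We call the family $(w_{st})$ a \dfn{table} for $\cL$. Both $w_{st}$ and $w_{ts}$ have length $\rho(s \vee t) - 1$, a number which depends only on $L$.

\begin{lemma} \label{lem:recursion}
For $s, t \in S$ and $u, v \in S^*$,
\[ [su] \leq [tv] \iff [u] \leq [w_{st} z] \text{ and } [w_{ts} z] \leq [v] \text{ for some } z \in S^*. \]
\end{lemma}

\begin{proof}
By~\eqref{eq:cancel}, the right-hand side says that $[su] \leq (s \vee t) \cdot z \leq [tv]$ for some $z$. This implies $[su] \leq [tv]$. Conversely, if $[su] \leq [tv]$, then $[tv]$ lies above both $s$ and $t$, so it is itself of the form $(s \vee t) \cdot z$.
\end{proof}

The theorem now follows by counting tables.

\begin{thm}[{cf.~\cite[Theorem~3.11]{HL}}] \label{thm:finite}
Let $L$ be a finite graded lattice of rank $d \geq 1$ with $r$ atoms, and suppose that every automorphism of $L$ fixes every atom. Then
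\[ \kappa(L) \leq r^{\,r(r-1)(d-1)}. \]
In particular, $\kappa(L)$ is finite if $L$ has no nontrivial automorphisms.
\end{thm}

\begin{proof}
We claim that for all words $a$ and $b$, the table alone determines whether $[a] \leq [b]$. We use induction on $\ell(b)$. If one of the two words is empty, then $[a] \leq [b]$ holds exactly when $a$ is empty. Otherwise write $a = su$ and $b = tv$, and apply Lemma~\ref{lem:recursion}. By comparing ranks, only words $z$ with $\ell(w_{st}z) = \ell(w_{ts}z) \leq \ell(v)$ need be considered. For these, both $w_{st}z$ and $v$ are shorter than $b$, so the table decides both comparisons in the lemma. This proves the claim.

So if two upho lattices with core $L$ have a table in common, then matching the elements named by the same word is a well-defined isomorphism between them. Finally, the words $w_{ss}$ are empty, and each of the other $r(r-1)$ entries of a table has at most $r^{d-1}$ possible values.
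\end{proof}

\begin{remark} \label{rem:monoid}
Say that an upho lattice \dfn{comes from a monoid} if it is the left divisibility order of a left-cancellative monoid. In that case $y \mapsto xy$ is an isomorphism $\cL \to V_x$. If we let $x \cdot s$ be the product $xs$, then these are again the elements covering $x$, and~\eqref{eq:cancel} again holds. The rest of the proof is unchanged. So for \emph{any} $L$, the same bound applies to the upho lattices with core $L$ that come from monoids. This recovers~\cite[Corollary~3.4]{HL}.
\end{remark}

\section{Cores of rank two} \label{sec:two}

In this section we prove the second theorem. Let $S$ be an alphabet with $n \geq 2$ letters, and let $f\colon S \to S$ be any function. Following~\cite[Theorem~4.6]{HL}, we consider the monoid
\[ \cL(f) \coloneqq \langle\, S \mid s f(s) = t f(t) \text{ for all } s, t \in S \,\rangle, \]
ordered by left divisibility. We write $\Delta$ for the common value of the products $s f(s)$.

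The next lemma gives cancellation and the joins of atoms at the same time. Statements of this shape go back to Garside's work on braids~\cite{garside}.

\begin{lemma} \label{lem:first}
Suppose $sx = ty$, where $s, t \in S$ and $x, y \in \cL(f)$. If $s = t$, then $x = y$. If $s \neq t$, then $x = f(s)z$ and $y = f(t)z$ for some $z \in \cL(f)$.
\end{lemma}

\begin{proof}
We use induction on the common length $k$ of $x$ and $y$. The case $k = 0$ is clear, since no relation applies to a single letter. For $k \geq 1$, associate to each word of length $k+1$ the pair consisting of its first letter and the element of $\cL(f)$ represented by its other letters. Applying a relation away from the first letter does not change this pair. Applying a relation at the first letter moves the pair within one of the sets
\[ C_z \coloneqq \{ (a, f(a)z) \colon a \in S \}, \qquad z \in \cL(f), \ \ell(z) = k-1. \]
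These sets are pairwise disjoint, because $f(a)z = f(a)z'$ implies $z = z'$ by induction. Hence $(s,x)$ and $(t,y)$ either are equal or lie in the same $C_z$. Both assertions follow.
\end{proof}

\begin{lemma}[{cf.~\cite[Theorem~4.6]{HL}}] \label{lem:lattice}
The poset $\cL(f)$ is an upho lattice with core $M_n$, and $x^+ = x\Delta$ for all $x \in \cL(f)$.
\end{lemma}

\begin{proof}
By the first part of Lemma~\ref{lem:first}, the monoid is left-cancellative. So $y \mapsto xy$ is an isomorphism $\cL(f) \to V_x$, and $\cL(f)$ is upho. By the second part, $s \vee t = \Delta$ for distinct $s, t \in S$.

We show, by induction on $\ell(a) + \ell(b)$, that any two elements $a$ and $b$ have a join of length at most $\ell(a) + \ell(b)$. This is clear if either one is $\hat{0}$, so let $a = sx$ and $b = ty$ with $s, t \in S$. If $s = t$, the join is $s(x \vee y)$. If $s \neq t$, then induction gives $x \vee f(s) = f(s)x'$ and $y \vee f(t) = f(t)y'$, with $\ell(x') \leq \ell(x)$ and $\ell(y') \leq \ell(y)$. Multiplying on the left by $s$ and by $t$, we obtain $a \vee \Delta = \Delta x'$ and $b \vee \Delta = \Delta y'$. Every common upper bound of $a$ and $b$ lies above $s \vee t = \Delta$. So, by induction once more,
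\[ a \vee b = \Delta x' \vee \Delta y' = \Delta (x' \vee y') \]
exists and has length at most $2 + \ell(x) + \ell(y)$, as required.

The meet of two elements is then the join of their finitely many common lower bounds, so $\cL(f)$ is a lattice. Its core $[\hat{0}, \Delta]$ has rank two and $n$ atoms, and left multiplication by $x$ carries $\hat{0}^+ = \Delta$ to $x^+$.
\end{proof}

It remains to tell enough of these lattices apart.

\begin{thm}[{\cite[Theorem~4.10]{HL}}] \label{thm:partitions}
If $n \geq 2$, then $\kappa(M_n) \geq p(n)$.
\end{thm}

\begin{proof}
Given a partition $\lambda$ of $n$, divide $S$ into blocks whose sizes are the parts of $\lambda$, and let $f$ send each block to one chosen element of that block. Then $f \circ f = f$, so for every atom $s$,
\[ s^+ = s\Delta = s \, f(s) \, f(f(s)) = \Delta f(s). \]
By cancellation, $s^+ = t^+$ if and only if $f(s) = f(t)$. Thus $\lambda$ lists the sizes of the fibers of the map $s \mapsto s^+$ on atoms. This map is defined by the order alone, so different partitions give non-isomorphic lattices.
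\end{proof}

\begin{remark}
Speyer's exponential lower bound for $\kappa(M_n)$, sketched in~\cite[Remark~4.11]{HL}, uses the lattices $\cL(f)$ for certain $f$ that are not idempotent. Lemma~\ref{lem:lattice} covers these as well.
\end{remark}

\section{A core that is realized in infinitely many ways} \label{sec:infinite}

We finish by showing that Theorem~\ref{thm:finite} needs some hypothesis on automorphisms. Stanley observed that free modules over discrete valuation rings with finite residue field give upho lattices; see~\cite[\S1]{upho1}. The point is that the core sees only the residue field, while the whole lattice sees the ramification. To detect the latter we use two classical tools, von Neumann's frames~\cite{vonneumann} and Fano's criterion for characteristic two. Highly ramified fields play a similar role in work of de la Salle and Tessera~\cite{dlst} on Bruhat--Tits buildings.

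\begin{thm} \label{thm:fano}
The lattice $B_3(2)$ of subspaces of $\mathbb{F}_2^3$ is the core of infinitely many pairwise non-isomorphic upho lattices.
\end{thm}

\begin{proof}
For $e \geq 1$, let $R \coloneqq \mathbb{Z}_2[\pi]/(\pi^e - 2)$, where $\mathbb{Z}_2$ denotes the $2$-adic integers. Since $\pi^e - 2$ is an Eisenstein polynomial, $R$ is a discrete valuation ring with maximal ideal $\pi R$ and residue field $\mathbb{F}_2$ \cite[Chapter~I, \S6]{serre}. Let $\cL_e$ be the lattice of submodules $N \subseteq R^3$ of finite index, ordered by reverse inclusion and graded by the length of $R^3/N$. Each such $N$ is isomorphic to $R^3$, and is covered by the seven preimages of the planes in $N/\pi N \cong \mathbb{F}_2^3$. Hence $\cL_e$ is a finite-type upho lattice with $N^+ = \pi N$, and its core is the self-dual lattice $B_3(2)$.

We show that $\cL_e$ determines $e$. Fix $k \geq 1$ and let $A \coloneqq R/\pi^k R$. Applying $N \mapsto N^+$ to the minimum $k$ times gives $\pi^k R^3$, so $\cL_e$ determines the lattice of submodules of $A^3$. Since $2 = 0$ in $A$ exactly when $k \leq e$, it suffices to read off from this lattice whether $2 = 0$ in $A$.

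Call submodules $P_0, P_1, P_2, P_3$ a \dfn{frame} if $A^3$ is the direct sum of any three of them. This condition involves only sums and intersections. The diagonal and the three coordinate axes form a frame. In an arbitrary frame, any two members are complements of the same submodule, and so are isomorphic. Therefore $P_0/\pi P_0$ has dimension one, and $P_0$ is cyclic by Nakayama's lemma. Write a generator as $v_1 + v_2 + v_3$ with $v_i \in P_i$. Projecting $P_0 + P_2 + P_3 = A^3$ onto $P_1$ gives $P_1 = Av_1$, and likewise $P_2 = Av_2$ and $P_3 = Av_3$. So the $v_i$ generate $A^3$, and they form a basis because $A$ is finite. For $\{i,j,m\} = \{1,2,3\}$, we then have
\[ D_i \coloneqq (P_0 + P_i) \cap (P_j + P_m) = A(v_j + v_m). \]
Now $D_3 \subseteq D_1 + D_2$ if and only if $v_1 + v_2 = a(v_2 + v_3) + b(v_1 + v_3)$ for some $a, b \in A$. This equation says that $a = b = 1$ and $a + b = 0$. So, whichever frame is used, the inclusion holds if and only if $2 = 0$ in $A$.
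\end{proof}

\begin{cor}
There are upho lattices that do not come from a monoid.
\end{cor}

\begin{proof}
By Remark~\ref{rem:monoid}, only finitely many of the $\cL_e$ come from a monoid.
\end{proof}

This answers~\cite[Question~5.1]{HL} and disproves~\cite[Conjecture~4.6]{matsuoka}. The argument needs a core of rank three, so it does not settle the following question from~\cite[\S4]{HL}.

\begin{question}
Is $\kappa(M_n)$ finite for every $n \geq 3$?
\end{question}

\end{document}
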